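# Self-similar Navier–Stokes flows with swirl in a half-space: existence beyond the no-swirl interval, uniqueness, and multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xie and Zhang constructed axisymmetric self-similar stationary flows in a half-space when the meridional force amplitude $\lambda$ lies in the no-swirl solvability interval. They proved uniqueness for small swirl amplitude $\mu$. We show that every nonzero swirl force extends existence past each finite endpoint of this interval. For every real $\lambda$ there is exactly one solution once $|\mu|\ge C(1+|\lambda|)$. This linear threshold is optimal in general, although under an explicit condition exponentially small swirl already gives existence. Under sign conditions we prove uniqueness for all $\mu$. Without them, one force can have arbitrarily many solutions.

## 1. Known and new results

In spherical coordinates $(\rho,\varphi,\theta)$, consider
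$$
-\Delta u+(u\cdot\nabla)u+\nabla p=F,\quad \operatorname{div}u=0\ \text{ in }\mathbb R^3_+,\qquad u=0\ \text{ on }\partial\mathbb R^3_+\setminus\{0\},
$$
$$
F=\lambda\rho^{-3}\big(X(\varphi)e_\rho+Y(\varphi)e_\varphi\big)+\mu\rho^{-3}Z(\varphi)e_\theta .
$$
The two vector fields in $F$ are assumed to be $C^1$ on $\overline{\mathbb R^3_+}\setminus\{0\}$.

A *solution* always means a bounded-profile solution [WXZ, Definition 2.1]. This is an axisymmetric weak solution
$$
u=\rho^{-1}\big(f(\varphi)e_\rho+g(\varphi)e_\varphi+h(\varphi)e_\theta\big),\qquad p=\rho^{-2}P(\varphi),
$$
with $u\in W^{1,2}\cap L^\infty$ and $p\in L^2$ on half-annuli. Put
$$
G_0=X+2\int_0^\varphi Y,\qquad \mathcal C=-\int_0^{\pi/2}G_0\sin\tau\cos\tau\,d\tau,\qquad
\mathcal N=\int_0^\varphi(G_0+2\mathcal C)\sin\tau\,(\cos\varphi-\cos\tau)\,d\tau .
$$

### Previous results

Kang, Miura and Tsai [KMT] proved that $F=0$ forces $u=0$. The best result I know for $F\ne0$ is the following.

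**Theorem (Wang–Xie–Zhang [WXZ, Theorem 1.1]).** *For $\mu=0$, a solution exists exactly when $\lambda$ lies in an open interval $I\ni0$, and it is unique. The interval is bounded above if and only if $\mathcal N$ is negative somewhere, and bounded below if and only if $\mathcal N$ is positive somewhere. For $\lambda\in I$, a solution exists for every $\mu$. It is unique if $|\mu|\|Z\|_\infty<\varepsilon_\lambda$, for some $\varepsilon_\lambda>0$.*

For $\lambda\notin I$, [WXZ, Example 4.1] gives one particular force with explicit solutions on the curve $\lambda=\mu^2$.

Related conical flows, driven by a line vortex or by boundary data instead of a body force, go back to Goldshtik [Go] and Serrin [Se]. So does the Riccati formulation with swirl used below. For those problems, see [SH] for hysteresis, [St] for uniqueness, and [KaMT] for inviscid limits.

### New results

Write $t=\cos\varphi$ and
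$$
d(\lambda)=\operatorname{dist}(\lambda,I),\qquad \Theta(t)=-\frac{2\mathcal N}{t(1-t)} .
$$
The function $\Theta$ extends continuously to $[0,1]$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $X,Y,Z$.

**Theorem 1 (existence).** *Let $Z\not\equiv0$.*

*(a) A solution exists whenever $d(\lambda)<c\,\mu^2/(1+|\mu|)$.*

*(b) If a solution exists, then $d(\lambda)\le C\mu^2e^{C\sqrt{|\lambda|}}$.*

*(c) Suppose $Z>0$ on $(0,\pi/2)$ and $\max\Theta>\Theta(0)$. Then a solution exists whenever $\lambda\ge C$ and $|\mu|\ge e^{-c\sqrt\lambda}$.*

*(d) There is a smooth force with $Z\ge0$, $Z\not\equiv0$, for which no solution exists when $\lambda\ge C$ and $|\mu|\le c\lambda$.*

By (a) and (b), small swirl extends existence near each finite endpoint of $I$ by an amount of exact order $\mu^2$. For large $\lambda$, (d) shows that the order in (a) is optimal, and (c) shows the same for the exponent $\sqrt{|\lambda|}$ in (b).

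**Theorem 2 (uniqueness and multiplicity).**

*(a) If $Z$ does not change sign and $\lambda\mathcal N\ge0$, there is exactly one solution for every $\mu\in\mathbb R$. This includes the pure swirl case $\lambda=0$.*

*(b) For arbitrary $X,Y$ and $Z\not\equiv0$, there is exactly one solution whenever $|\mu|\ge C(1+|\lambda|)$.*

*(c) For every $n$ there is a smooth force with $\lambda\in I$ and $Z>0$ on $(0,\pi/2]$ that has at least $2n$ solutions.*

Thus uniqueness can fail inside the existence range of [WXZ], and the hypothesis $\lambda\mathcal N\ge0$ in (a) cannot be weakened to $\lambda\in I$. I do not know whether (a) holds for all sign-changing $Z$.

**Example.** The force of [WXZ, Example 4.1] has $I=(-\infty,\overline\lambda)$ with $\overline\lambda<\infty$, and
$$
Z=6\sin\varphi\cos\varphi,\qquad \Theta=\tfrac1{30}(2+2t+2t^2-3t^3-3t^4).
$$
So Theorem 1(c) applies. For large $|\mu|$, solutions exist for *every* $\lambda\in\mathbb R$. For small $\mu\neq0$, the set of solvable $\lambda$ is disconnected: it contains $I$ and all large $\lambda$, but not $\overline\lambda+1$.

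## 2. Preliminaries

Primes denote $d/dt$, and integrals without limits are over $[0,1]$ unless stated otherwise. Auxiliary letters introduced inside a proof are local to it.

### The reduced system

Set
$$
M=\frac g{\sin\varphi},\qquad V=h\sin\varphi,\qquad z=\frac Z{\sin\varphi},\qquad N_0=\frac{\mathcal N}{(1-t^2)^2}.
$$
Both $z$ and $N_0$ are continuous on $[0,1]$. Also $N_0$ is $C^1$ near $0$ and $N_0(0)=0$. Hence $|N_0|\le C_0t$ for some $C_0\ge1$. Define
$$
s(t)=\frac t{(1-t)^2},\qquad K(t,y)=\frac{\min\{s(t),s(y)\}}{(1+t)^2(1+y)^2},\qquad Q[V,W](t)=\int K(t,y)V(y)W(y)\,dy,
$$
and write $Q[V]=Q[V,V]$.

By [WXZ, §2.3 and Lemmas 2.1, 2.2, 4.1], solutions correspond bijectively to pairs $(M,V)\in C^1[0,1]\times C^2[0,1]$ satisfying
$$
M'+\tfrac12M^2=N:=\lambda N_0+Q[V],\qquad M(0)=0, \tag{1}
$$
$$
-V''-MV'=\mu z,\qquad V(0)=V(1)=0. \tag{2}
$$
By the symmetry $(\mu,V)\mapsto(-\mu,-V)$, we assume $\mu\ge0$.

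Every pair $N_0,z\in C^\infty[0,1]$ with $N_0(0)=0$ comes from a smooth force. Take $X=-((1-t^2)^2N_0)''$, $Y=0$ and $Z=z\sin\varphi$.

### The kernel

We have $ty/4\le K(t,y)=K(y,t)\le y/(1-t)^2$. With $a=(\int yV^2dy)^{1/2}$, this gives
$$
\frac{a^2t}4\le Q[V](t)\le\frac{a^2}{(1-t)^2},\qquad |Q[V,W](t)|\le t\int\frac{|VW|}{(1-y)^2}\,dy. \tag{3}
$$
The function $R=(1+t)^2Q[V]$ is nondecreasing. Moreover,
$$
y\mapsto K(t_2,y)/K(t_1,y)\ \text{ is nondecreasing if }0<t_1\le t_2<1. \tag{4}
$$
Direct integration gives, for $t<1$,
$$
j(t):=\int_0^tK(t,y)\,dy=\frac{t^2}{2(1-t)(1+t)^3},\qquad Q_1(t):=Q[1](t)=\frac t{2(1+t)^2(1-t)}\ge\frac t3 . \tag{5}
$$
In particular, $\Theta=-N_0/Q_1$.

### The two scalar equations

Given $M$, put
$$
U=\exp\Big(\frac12\int_0^tM\Big),\qquad \phi=\int_0^tU^{-2},\qquad b=\frac\phi{\phi(1)}.
$$
Equation (2) reads $-(U^2V')'=\mu zU^2$. Hence $V(t)=\mu\int G(t,y)z(y)\,dy$, where
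$$
G(t,y)=U(y)^2\,\phi(t\wedge y)\,\big(1-b(t\vee y)\big).
$$
Here $\wedge$ and $\vee$ denote minimum and maximum. It follows that
$$
0\le G(t,y)\le\min\{\ell_-(y),\ell_+(y)\},\qquad \ell_-(y)=U(y)^2\!\int_0^yU^{-2},\quad \ell_+(y)=U(y)^2\!\int_y^1U^{-2}. \tag{6}
$$
If $z\ge0$, then $V$ is a nonnegative concave function of $\phi$. In that case
$$
V/b\ \text{ is nonincreasing},\qquad V/(1-b)\ \text{ is nondecreasing}. \tag{7}
$$

Now let $M'+\frac12M^2=N$ on $[0,1]$ and $M(0)=0$, for any continuous $N$. Then $U''=\frac12NU$, and $M(t)\le(2\max_{[0,t]}N_+)^{1/2}$. On an interval where $N\ge0$, once $M$ is nonnegative it stays nonnegative. We also have the classical ground-state identity
$$
\int\big(\xi'^2+\tfrac12N\xi^2\big)=\int\big(\xi'-\tfrac12M\xi\big)^2\ge0\qquad(\xi\in C^1,\ \xi(1)=0). \tag{8}
$$

### Two lemmas

The first lemma adapts the fixed-point scheme of [WXZ] to a truncated system.

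**Lemma 3.** *Let $\underline N\in C[0,1]$ and $0<L\le\infty$. Suppose that*
$$
\underline M'=\underline N-\tfrac12(\underline M\vee(-L))^2,\qquad \underline M(0)=0,
$$
*is solvable on $[0,1]$, which is automatic if $L<\infty$. Then, for every $\lambda$ and $\mu$, there is a solution of (2) coupled with*
$$
M'+\tfrac12(M\vee(-L))^2=\widetilde N:=(\lambda N_0+Q[V])\vee\underline N,\qquad M(0)=0. \tag{9}
$$
*For fixed $\lambda$ and $\mu_1>0$, the solutions $(\mu,M,V)$ with $0\le\mu\le\mu_1$ form a compact set. This set has a connected subset meeting both $\mu=0$ and $\mu=\mu_1$.*

*Proof.* Given $M\in C[0,1]$, solve (2) with drift $M\vee\underline M$. Then solve (9) with this $V$, and call the result $T_\mu M$.

The drift is bounded below by a fixed constant $-B\le0$. Therefore
$$
G(t,y)\le U(y)^2\int_{t\vee y}^1U^{-2}\le e^B(1-t).
$$
By (3), $\widetilde N$ is bounded uniformly in $M$ and $\mu\le\mu_1$. Comparison gives $\underline M\le T_\mu M\le\|\widetilde N\|_\infty$.

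So $T$ is well defined and continuous, and its range is bounded in $C^1$. The degree of $\mathrm{Id}-T_\mu$ on a large ball is one, and the Leray–Schauder continuation theorem [LS] gives the connected set. The equations upgrade compactness to $C^1\times C^2$. ∎

If $\lambda\in I$, we may take $\underline N=\lambda N_0$ and $L=\infty$. Then (9) is exactly (1).

The second lemma bounds the swirl from below. It needs no sign condition on $z$.

**Lemma 4.** *Let $z\not\equiv0$ and $\Lambda\ge0$. Suppose that (2) holds, $M(0)=0$, and $M'+\frac12M^2\le\Lambda+Q[V]$ on $[0,1]$. Then*
$$
a^2\ge \frac{c\,\mu^2}{1+\Lambda+\mu}.
$$

*Proof.* Assume $\mu>0$. After changing the signs of $z$ and $V$ if necessary, choose a compact interval $J\subset(0,1)$ on which $z\ge z_0>0$. Fix $\beta\in(\max J,1)$.

By (3), $M'\le\frac12(B^2-M^2)$ on $[0,\beta]$, with $B=C(1+\sqrt\Lambda+a)$. Thus $M\le B$ there. The function $w=-M-B$ satisfies $w'\ge w^2/2$ wherever it is positive. Since it does not blow up before $\beta$, we have $w(t)\le2/(\beta-t)$. Therefore
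$$
|M|\le A:=C(1+\sqrt\Lambda+a)\quad\text{on }J,
$$
and we may assume $A\ge6/|J|$.

At points of $J$ where $|V'|\le\mu z_0/(2A)$, equation (2) gives $V''\le-\mu z_0/2$. So $V'$ can cross this strip only downward, and these points form an interval of length at most $2/A\le|J|/3$. Hence $|V'|\ge\mu z_0/(2A)$ on some subinterval of $J$ of length $|J|/3$.

This gives $a\ge c\mu/A$, that is, $\mu\le Ca(1+\sqrt\Lambda+a)$. The claim follows by considering the cases $a^2\ge\mu$ and $a^2<\mu$. ∎

## 3. Proof of Theorem 1(a), (b), (d)

**Part (a).** The case $\lambda\in I$ is known, so let $\lambda\notin I$. Put $\varepsilon=c_1\mu^2/(1+\mu)$ with $c_1\le1$, and suppose $d(\lambda)<\varepsilon$. Choose $\lambda'\in I$ with $|\lambda-\lambda'|<\varepsilon$. A finite endpoint of $I$ lies between $\lambda$ and $\lambda'$, so $|\lambda|,|\lambda'|\le C+\mu$.

Apply Lemma 3 with $\underline N=\lambda'N_0$ and $L=\infty$. By Lemma 4, the resulting solution has $a^2\ge c_2\mu^2/(1+\mu)$, with $c_2$ independent of $c_1$. If $c_1\le c_2/(4C_0)$, then
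$$
\lambda N_0+Q[V]-\lambda'N_0\ge(a^2/4-C_0\varepsilon)\,t\ge0 .
$$
So the truncation is inactive, and (1) holds. ∎

**Part (b).** We first show that every solution satisfies
$$
d(\lambda)\le C\|V\|_\infty^2. \tag{10}
$$
Let $\xi_\lambda$ solve $\xi''=\frac12\lambda N_0\xi$ with $\xi(0)=1$ and $\xi'(0)=0$. Then $\lambda\in I$ if and only if $\xi_\lambda>0$ on $[0,1]$.

Let $\lambda\notin I$, and let $\lambda_e$ be the nearest endpoint of $I$. The function $\xi=\xi_{\lambda_e}$ is nonnegative and has a zero. An interior zero would be a double zero, so $\xi(1)=0$. Hence $\int\xi'^2=-\frac12\lambda_e\int N_0\xi^2$. Now (8) gives
$$
\frac{d(\lambda)}{|\lambda_e|}\int\xi'^2\le\frac12\int Q[V]\xi^2\le\frac12\|V\|_\infty^2\int Q_1\xi^2 .
$$
The last integral is finite, which proves (10).

Next put $B=\|\lambda N_0\|_\infty$ and $t_*=\max\{t:R(t)\le4B\}$. Since $R$ is nondecreasing, $N\le5B$ on $[0,t_*]$ and $N\ge0$ on $(t_*,1]$. Fix $y$.

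- If $y>t_*$ and $M(y)\ge0$, then $M\ge0$ on $[y,1]$. So $\ell_+(y)\le1$.
- Otherwise $M\le\sqrt{10B}$ on $[0,y]$. So $\ell_-(y)\le e^{\sqrt{10B}}$.

By (6), $\|V\|_\infty\le\mu\|z\|_\infty e^{\sqrt{10B}}$. Together with (10), this proves (b). ∎

**Part (d).** Take $N_0=t(t-\frac1{10})/(1+t)^2$. Take any smooth $z\ge0$, $z\not\equiv0$, that vanishes on $[0,\frac12]$. Then $\overline\lambda=\sup I$ is finite. Consider a solution with $\lambda\ge2\overline\lambda$.

On $[0,\frac12]$, $V$ is a multiple of $\phi$, so $V^2$ is nondecreasing there. We have
$$
\frac Rt=\frac1t\int_0^t\frac{yV^2}{(1-y^2)^2}\,dy+\frac1{(1-t)^2}\int_t^1\frac{V^2}{(1+y)^2}\,dy .
$$
For $0<t\le\frac1{10}$, this gives
$$
\Big(\frac Rt\Big)'\ge-V(t)^2,\qquad \frac Rt\ge\Big(\frac{10}{11}-\frac23\Big)V(t)^2\ge\frac{V(t)^2}5 .
$$
Let $\Phi=(1+t)^2N/t=\lambda(t-\frac1{10})+R/t$. Wherever $\Phi\le0$, we have $t\le\frac1{10}$ and $V^2\le\lambda/2$, and so $\Phi'>0$. Thus $N$ changes sign at most once, from negative to positive. Consequently $U$ is nonincreasing on some interval $[0,t^\sharp]$ and nondecreasing on $[t^\sharp,1]$.

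On $[\frac14,1]$ we have $U''\ge k^2U$ with $k=c\sqrt\lambda$. Let $\frac12\le y<1$.

- If $y\ge t^\sharp$, then $U(t)\ge U(y)\cosh k(t-y)$ for $t\ge y$. So $\ell_+(y)\le1/k$.
- If $y<t^\sharp$, the same lower bound holds on $[\frac14,y]$, and $U\ge U(y)\cosh(k/4)$ on $[0,\frac14]$. So $\ell_-(y)\le2/k$.

By (6), $\|V\|_\infty\le C\mu/\sqrt\lambda$. Then (10) gives $\lambda/2\le C\mu^2/\lambda$, that is, $\mu\ge c\lambda$. ∎

## 4. Exponentially small swirl: proof of Theorem 1(c)

We force $N$ to be positive near the wall by a truncation, and then show that the truncation is inactive.

By hypothesis, there are $\eta,t_1>0$ and a compact interval $J\subset(2t_1,1)$ such that
$$
\Theta(t_0)-\Theta(t)\ge4\eta\qquad(t_0\in J,\ 0\le t\le2t_1).
$$
Choose a continuous function $\underline n\le\eta t$ with $\underline n=\eta t$ on $[0,t_1]$ and $\underline n\le N_0$ on $[2t_1,1]$. Let $(M,V)$ be given by Lemma 3 with $\underline N=\lambda\underline n$ and a finite $L=L(\lambda)$ chosen in Step 2. Write $N=\lambda N_0+Q[V]$. We must show that $M>-L$ and $\widetilde N=N$.

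If $a^2\ge4(C_0+\eta)\lambda$, then $N\ge\eta\lambda t$ and $M\ge0$, and we are done. So assume $a^2\le C\lambda$. By (3) and comparison,
$$
M(t)\le C\sqrt\lambda/(1-t). \tag{11}
$$

**Step 1: $b$ is close to $1$.** On $[0,t_1]$ we have $M\ge0$ and $U''\ge\frac12\eta\lambda tU$. Comparison with a hyperbolic cosine on $[t/2,t]$ gives
$$
U(t)^2\ge\tfrac14\exp\big(c\sqrt\lambda\,t^{3/2}\big)\qquad(0\le t\le t_1).
$$
By (11), $\phi(t_1/2)\ge c\lambda^{-1/2}$. Hence, for some fixed $\gamma>0$,
$$
G(t,y)\ge c\lambda^{-1/2}e^{2\gamma\sqrt\lambda}\,(1-b(t_1))\qquad(t,y\in[t_1/2,t_1]).
$$
Suppose $\mu\ge e^{-\gamma\sqrt\lambda}$. Since $z>0$ on $(0,1)$, we obtain
$$
C\sqrt\lambda\ge a\ge c\lambda^{-1/2}e^{\gamma\sqrt\lambda}(1-b(t_1)).
$$
So $b(t_1)\to1$ as $\lambda\to\infty$. For fixed $t\in(0,t_1]$ we also have $b(t_1)-b(t)\le C\sqrt\lambda\,U(t)^{-2}\to0$. Thus, for large $\lambda$ and uniformly in $\mu$ and $L$,
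$$
\phi(1)\le2\phi(t_1)\le2,\qquad \int(1-b^2)=o(1). \tag{12}
$$

**Step 2: $M>-L$.** Put $k=\sqrt{C_0\lambda}$ and $\delta=\min\{t_1,1/(2k)\}$. Take $L=2k\cot(k\varepsilon)$ with $0<\varepsilon<\delta$.

Suppose $M$ first reaches $-L$ at $t_2$. Then $t_2>t_1$. On $[0,t_2]$, the function $w=-U'/U$ satisfies $w'\le k^2+w^2$. Integrating backward gives
$$
w(t)\ge k\cot k(t_2-t+\varepsilon)\qquad\text{on }[t_2-\delta,t_2].
$$
On this interval, (11) then yields
$$
U(t)\le U(t_2-\delta)\,\frac{\sin k(t_2-t+\varepsilon)}{\sin k\delta}\le C_\lambda\,(t_2-t+\varepsilon),
$$
with $C_\lambda$ independent of $\varepsilon$. Hence $\phi(1)\ge C_\lambda^{-2}(\varepsilon^{-1}-\delta^{-1})$. This contradicts (12) if $\varepsilon=\varepsilon(\lambda)$ is small. We fix $L$ accordingly.

**Step 3: $\widetilde N=N$.** Now (8) holds with $\widetilde N$ in place of $N$, and $\widetilde N=N$ on $[2t_1,1]$. Testing (8) with a fixed function supported in $J$ gives a point $t_0\in J$ with $N(t_0)\ge-C$.

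The functions $p_t=K(t,\cdot)/Q_1(t)$ are probability densities, and they are uniformly bounded for $0<t\le2t_1$. The inequality at $t_0$ says that
$$
\int p_{t_0}V^2\ge\lambda\Theta(t_0)-C.
$$
Let $0<t\le2t_1$. By (7) and (4), $(V/b)^2$ is nonincreasing and $p_{t_0}/p_t$ is nondecreasing. Chebyshev's integral inequality for the measure $p_tb^2\,dy$ gives
$$
\int p_{t_0}V^2\int p_tb^2\le\int p_tV^2\int p_{t_0}b^2\le\int p_tV^2 .
$$
By (12), $\int p_tb^2=1-o(1)$ uniformly in $t$. Therefore, for large $\lambda$,
$$
\frac{N(t)}{Q_1(t)}=\int p_tV^2-\lambda\Theta(t)\ge\lambda\big(\Theta(t_0)-\Theta(t)-o(1)\big)\ge3\eta\lambda .
$$
By (5), $N\ge\eta\lambda t\ge\underline N$ on $[0,2t_1]$. Hence $\widetilde N=N$ everywhere. ∎

## 5. Uniqueness for all $\mu$: proof of Theorem 2(a)

We may assume $z\ge0$. Since $\lambda N_0\ge0$, we have $\lambda\in I$. The linearization of (1)–(2) at a solution is
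$$
m'+Mm=2Q[V,v],\qquad -v''-Mv'=mV',\qquad m(0)=v(0)=v(1)=0. \tag{13}
$$
It is a compact perturbation of the isomorphism $(m,v)\mapsto(m',-v'')$.

It suffices to show that (13) has only the zero solution. Indeed, the implicit function theorem and the compactness in Lemma 3 then make the number of solutions locally constant in $\mu$. At $\mu=0$ that number is one.

The case $V=0$ is trivial. Otherwise $V>0$ on $(0,1)$, and there is $t_*\in(0,1)$ with $V'\ge0$ on $[0,t_*]$ and $V'\le0$ on $[t_*,1]$. Write $Q=Q[V]$. Eliminating $v$ from (13) gives
$$
m(t)=\int\mathcal K(t,x)V'(x)m(x)\,dx, \tag{14}
$$
with the continuous kernel
$$
\mathcal K(t,x)=\frac2{U(t)^2}\int_0^tU(\sigma)^2\int K(\sigma,y)V(y)G(y,x)\,dy\,d\sigma .
$$

**Step 1: reduction to a trace bound.** A matrix or kernel is *totally nonnegative* (TN) if all its minors, with increasingly ordered arguments, are nonnegative. We use three classical facts [GK, Ka, Pi].

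- The kernel $\mathbf 1_{y\le t}$ is TN. So is $\alpha(t\wedge y)\beta(t\vee y)$ if $\alpha,\beta>0$ and $\alpha/\beta$ is nondecreasing.
- Composition of kernels preserves TN, as does multiplication by a nonnegative function of one variable.
- A TN matrix $A$ satisfies $\det A\le a_{11}\det(a_{ik})_{i,k\ge2}$.

By the first two facts, $\mathcal K$ is TN. The Fredholm determinant of (14) is the absolutely convergent series
$$
\Delta=\sum_{n\ge0}(-1)^n\int_{x_1<\dots<x_n}\det[\mathcal K(x_i,x_k)]\prod_iV'(x_i)\,dx .
$$
Group the contributions by the number $l$ of points $x_i$ in $[0,t_*]$. Then $\Delta=\sum_l(-1)^l\Delta_l$, with $\Delta_l\ge0$ and $\Delta_0\ge1$. Applying the third fact to the point $x_1$ gives
$$
\Delta_{l+1}\le\tau\Delta_l,\qquad \tau:=\int_0^{t_*}\mathcal K(x,x)V'(x)\,dx .
$$
If $\tau<1$, then $\Delta\ge1-\tau>0$, so $m=0$ and $v=0$. It remains to prove $\tau<1$.

**Step 2: estimate of $\tau$.** Let $x\le t_*$. Concavity of $V$ in $\phi$ gives $U(x)^2V'(x)\phi(x\wedge y)\le V(x\wedge y)$. Together with (7), this implies
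$$
G(y,x)V'(x)\le V(y)(1-b(x))\qquad\text{for all }y.
$$
Set $\zeta=U(1-b)$. By Fubini's theorem and $U^{-2}=\phi(1)b'$,
$$
\tau\le\int_0^{t_*}U(\sigma)^2Q(\sigma)\int_\sigma^1\frac{2(1-b(x))}{U(x)^2}\,dx\,d\sigma=\phi(1)\int_0^{t_*}Q\zeta^2 .
$$
We have $\zeta''=\frac12N\zeta$, $\zeta(0)=1$ and $\zeta(1)=0$. Hence
$$
1/\phi(1)=-\zeta'(0)=\int\big(\zeta'^2+\tfrac12N\zeta^2\big).
$$

Let $\zeta_0$ solve $\zeta_0''=\frac12Q\zeta_0$ with the same boundary values. It is nonnegative and decreasing, with $\zeta_0'(1)<0$. It minimizes $\int(\xi'^2+\frac12Q\xi^2)$ under these boundary conditions. Since $N\ge Q$, the maximum principle gives $\zeta\le\zeta_0$. Therefore
$$
\tau\le\frac{\int_0^{t_*}Q\zeta_0^2}{\int(\zeta_0'^2+\frac12Q\zeta_0^2)} . \tag{15}
$$

**Step 3: $tQ(t)\ge\int_0^tQ$ for $0<t\le t_*$.** The difference of the two sides is $\int kV^2$, where
$$
k(y)=tK(t,y)-\int_0^tK(\sigma,y)\,d\sigma.
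$$
By (4), $k/K(t,\cdot)$ is nondecreasing. By (5) and the symmetry of $K$,
$$
\int_0^tk=t\,j(t)-2\int_0^tj>0 .
$$
The inequality holds because $j(t)/t$ is increasing: its logarithmic derivative is $\frac1{t(1-t)}-\frac3{1+t}>0$.

So there is $y_0\in[0,t)$ with $k\le0$ before $y_0$ and $k\ge0$ after it. Since $V^2$ is nondecreasing on $[0,t]$,
$$
\int kV^2\ge\int_0^tkV^2\ge V(y_0)^2\int_0^tk\ge0 .
$$

**Step 4: conclusion.** Integrate the identity
$$
\big(t(\zeta_0'^2-\tfrac12Q\zeta_0^2)\big)'=\zeta_0'^2-\tfrac12(tQ)'\zeta_0^2 .
$$
Since $tQ=tR/(1+t)^2$ is nondecreasing on $[0,1]$, we get
$$
\int\zeta_0'^2=\zeta_0'(1)^2+\frac12\int(tQ)'\zeta_0^2>\frac12\int_0^{t_*}(tQ)'\zeta_0^2\ge\frac12\int_0^{t_*}Q\zeta_0^2 .
$$
The last inequality follows from Step 3 by integration by parts, because $\zeta_0^2$ is decreasing. Now (15) gives $\tau<1$. ∎

## 6. Uniqueness for large swirl: proof of Theorem 2(b)

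The main step is a rigidity lemma for the inviscid limit. Let $\mathcal W$ be the space of locally Lipschitz functions $W$ on $(0,1]$ for which $W/(1-t)$ is bounded.

**Lemma 5.** *Let $W_1,W_2\in\mathcal W\setminus\{0\}$, and put*
$$
W=\tfrac12(W_1+W_2),\qquad A=\tfrac12\big(\sqrt{2Q[W_1]}+\sqrt{2Q[W_2]}\big).
$$
*If $v\in\mathcal W$ and $A^2v'+2Q[W,v]W'=0$ almost everywhere, then $v=0$.*

*Proof.* We use $s=s(t)\in(0,\infty)$ as the variable. In this proof, dots denote $d/ds$ and integrals are over $(0,\infty)$ with respect to $ds$. Put
$$
\varrho=(1+4s)^{-3/2},\qquad R_i=(1+t)^2Q[W_i],\qquad r=(1+t)^2Q[W,v].
$$
Since $dt/(1+t)^2=\varrho\,ds$, we have $-\ddot R_i=\varrho W_i^2$ and $-\ddot r=\varrho Wv$. The functions $W_i$ and $v$ are $O((1+s)^{-1/2})$. Hence
$$
R_i\asymp s\wedge1,\qquad r=O(s\wedge1),\qquad |\dot r|+|\dot R_i|=O((1+s)^{-3/2}).
$$

Let $S=\frac12(1+t)^2A^2=\frac14(\sqrt{R_1}+\sqrt{R_2})^2$. This is a concave increasing function of $(R_1,R_2)$. By the chain rule and the Cauchy–Schwarz inequality,
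$$
-\ddot S\ge\frac\varrho4\big(\sqrt{R_1}+\sqrt{R_2}\big)\Big(\frac{W_1^2}{\sqrt{R_1}}+\frac{W_2^2}{\sqrt{R_2}}\Big)\ge\varrho W^2 . \tag{16}
$$
Thus $p:=s\dot S/S$ lies in $[0,1]$.

Put $\eta=r/S$ and $w=v+\eta W$. Both $\eta$ and $s\dot\eta$ are bounded, and $s\dot\eta\to0$ at infinity. The hypothesis says $\dot v=-\eta\dot W$, so $\dot w=W\dot\eta$.

*An energy inequality.* Direct differentiation gives
$$
-s\eta\ddot r=sS\dot\eta^2-\tfrac12s\ddot S\eta^2-\frac d{ds}\Big[sS\eta\dot\eta+\tfrac12(s\dot S-S)\eta^2\Big].
$$
The bracket tends to $0$ at $s=0$ and has a nonpositive limit at infinity. Integrate, using (16) and $-\ddot r=\varrho W(w-\eta W)$. This gives
$$
D:=\int sS\dot\eta^2\le\int s\varrho\big(W\eta w-\tfrac32W^2\eta^2\big)\le\frac16\int s\varrho w^2<\infty . \tag{17}
$$

*A Hardy inequality.* Put $k=8/(1+2p)$ and $\chi=s^2\varrho k$. We have
$$
s\dot\varrho\ge-\tfrac32\varrho,\qquad \frac{dk}{dp}=-\frac{k^2}4,\qquad s\dot p\le p(1-p)-\frac{s^2\varrho W^2}S,
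$$
where the last inequality is (16). Also
$$
\frac k2-\frac{k^2}4p(1-p)=1+3\Big(\frac{1-2p}{1+2p}\Big)^2\ge1 .
$$
Together these give $\dot\chi\ge s\varrho+\chi^2W^2/(4sS)$. Hence
$$
\frac d{ds}(\chi w^2)\ge s\varrho w^2+\frac{\chi^2W^2w^2}{4sS}+2\chi wW\dot\eta\ge s\varrho w^2-4sS\dot\eta^2 .
$$
Since $\chi w^2$ tends to zero at both ends, $\int s\varrho w^2\le4D$.

Combined with (17), this forces $D=0$ and $w=0$. The first inequality in (17) then gives $W\eta=0$. So $v=0$. ∎

**Proof of Theorem 2(b).** Existence follows from Theorem 1(a), because $d(\lambda)\le|\lambda|$.

Suppose uniqueness fails for every $C$. Then there is a sequence of parameters with $\mu\to\infty$ and $\lambda/\mu\to0$, each having two distinct solutions $(M_i,V_i)$, $i=1,2$. Put $\varepsilon=\mu^{-1/2}$, $A_i=\varepsilon M_i$ and $W_i=\varepsilon V_i$. Then
$$
\varepsilon A_i'+\tfrac12A_i^2=n_i:=\frac\lambda\mu N_0+Q[W_i],\qquad -\varepsilon W_i''-A_iW_i'=z .
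$$
Lemma 4 gives $\int yW_i^2\ge c$. By (3), $n_i\ge ct$ for large $\mu$.

The function $\omega=\min\{t^2/\varepsilon,\sqrt t\}$ satisfies $\varepsilon\omega'\le2t$ and $\omega^2\le t$. Comparison therefore gives $A_i\ge c\omega$.

**Step 1: linear estimates.** Let $A\ge c\omega$ be continuous, and define
$$
E=\exp\Big(\frac1\varepsilon\int_0^tA\Big),\qquad \mathcal Pf=\frac1{\varepsilon E}\int_0^tEf,\qquad \|f\|_*=\|f\|_{L^1}+\sup t|f(t)| .
$$
We always have $\mathcal P1\le t/\varepsilon$. For $t\ge2\varepsilon^{2/3}$ and $y\le t$, we have $\int_y^tA\ge c(t-y)\sqrt t$. Hence $\mathcal P1\le C\omega/t\le Ct^{-1/2}$. It follows that
$$
\mathcal P(t)\le C\omega,\qquad \|\mathcal Pz\|_*\le C. \tag{18}
$$

Since $E$ is increasing, Chebyshev's inequality gives $\mathcal P(t^{-1/2})\le2t^{-1/2}\mathcal P1\le C/t$. Since $\omega$ is increasing, $\varepsilon^{-1}E(y)\int_y^1E^{-1}\le C/\omega(y)$. These two bounds control the two parts of the norm and give
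$$
\|\mathcal P(\omega f)\|_*\le C\|f\|_* . \tag{19}
$$

Finally, suppose $-\varepsilon v''-Av'=f$ and $v(0)=v(1)=0$. Then $v'=-\mathcal Pf+\gamma/E$, where $|\gamma|\int E^{-1}\le\|\mathcal Pf\|_{L^1}$. Since $t/E(t)\le\int E^{-1}$, we get
$$
\|v'\|_*\le3\|\mathcal Pf\|_*,\qquad |v(t)|\le C\|v'\|_*(1-t). \tag{20}
$$
In particular, $\|W_i'\|_*\le C$ and $|W_i|\le C(1-t)$. Hence $n_i$ and $A_i$ are bounded.

**Step 2: the difference.** Put
$$
A=\frac{A_1+A_2}2,\quad W=\frac{W_1+W_2}2,\quad (m,v)=\kappa\,(A_1-A_2,\ W_1-W_2),\quad q=Q[W,v],
$$
with $\kappa>0$. Then
$$
\varepsilon m'+Am=2q,\qquad -\varepsilon v''-Av'=mW' .
$$
If $q=0$, then $m=0$ and $v=0$, which is excluded. So we may choose $\kappa$ such that $\sup|q|/t=1$. By (18), $|m|\le C\omega$. By (19) and (20), $\|v'\|_*\le C$ and $|v|\le C(1-t)$.

**Step 3: the limit.** Along a subsequence, $W_i$ and $v$ converge locally uniformly on $(0,1]$ to limits $W_i^0,v^0\in\mathcal W$. Their derivatives converge weakly-$*$ in $L^\infty_{\rm loc}$. We mark all limits by a superscript $0$.

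Since $\int yW_i^2\ge c$, we have $W_i^0\ne0$. By (3) and dominated convergence, $n_i\to Q[W_i^0]$ and $q/t\to Q[W^0,v^0]/t$ uniformly. The normalization thus gives $v^0\ne0$.

For a smooth positive function $f$ on $[\delta,1]$,
$$
\varepsilon(A_i-f)'+\tfrac12(A_i+f)(A_i-f)=n_i-\tfrac12f^2-\varepsilon f' .
$$
Since $c\sqrt\delta\le A_i\le C$ on $[\delta,1]$ for small $\varepsilon$, this gives
$$
\limsup\|A_i-f\|_{C[2\delta,1]}\le C_\delta\big\|Q[W_i^0]-\tfrac12f^2\big\|_{C[\delta,1]} .
$$
Let $f$ approach $\sqrt{2Q[W_i^0]}$. We conclude that $A_i\to\sqrt{2Q[W_i^0]}$ locally uniformly on $(0,1]$. The same argument for the linear equation gives $m\to2Q[W^0,v^0]/A^0$ locally uniformly.

Passing to the limit in distributions in the equation for $v$ yields
$$
(A^0)^2(v^0)'+2Q[W^0,v^0](W^0)'=0 .
$$
Lemma 5 gives $v^0=0$, a contradiction. ∎

## 7. Many solutions: proof of Theorem 2(c)

We concentrate the meridional force in a thin conical layer. In the limit the problem becomes one scalar equation, which we arrange to have many roots.

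**Step 1: the scalar function.** In this section $\theta\ge0$ is a parameter. The solution of $-((1+\theta x)^2f_x)_x=(1+\theta x)^2$ with $f(0)=f(1)=0$ is
$$
f^\theta(x)=\frac{x(1-x)(3+\theta+\theta x)}{6(1+\theta x)} .
$$
For $\theta\ge1$ and $x\le\frac12$, we have $\frac1{24}\min\{1,\theta x\}\le f^\theta(x)\le\min\{1,\theta x\}$. For a nondecreasing function $B:[0,1]\to[0,1]$, set
$$
\Gamma(\theta)=\frac1\theta\int f^\theta(B(y))^2\,dy .
$$

Fix $H>576n$. Put $x_l=H^{-2l}$ for $1\le l\le n$, and $\sigma=(\sum_l x_l^{-1})^{-1}$. Let $B$ be the nondecreasing step function that equals $x_l$ on an interval of length $\sigma/x_l$. For $\theta\ge1$, $\Gamma(\theta)$ lies between $\frac1{576}$ and $1$ times
$$
\sigma\sum_l\min\{\theta x_l,(\theta x_l)^{-1}\}.
$$
Choose $\gamma$ with $\sigma n/H<\gamma<\sigma/576$. Then, for $1\le i\le2n+1$,
$$
\Gamma(H^i)<\gamma\ \ (i\text{ odd}),\qquad \Gamma(H^i)>\gamma\ \ (i\text{ even}). \tag{21}
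$$
These inequalities survive small $L^1$ perturbations of $B$. So we may take $B$ smooth and nondecreasing on $\mathbb R$, with $B=0$ on $(-\infty,0]$ and $B=1$ on $[1,\infty)$.

**Step 2: the force.** For small $\delta>0$, define
$$
x(t)=\frac{\delta t+B((t-\frac12)/\delta)}{1+\delta},\qquad \beta=\frac\delta{1+\delta},\qquad U_*=\Big(\frac\beta{x'}\Big)^{1/2}.
$$
Then $x$ is a diffeomorphism of $[0,1]$. Also $0<U_*\le1$, and $U_*=1$ outside the layer $\mathcal L=[\frac12,\frac12+\delta]$. Take
$$
\lambda=1,\qquad N_0=2U_*''/U_*,\qquad z=(x')^2>0 .
$$
The function $2U_*'/U_*$ solves the no-swirl problem, so $1\in I$.

For any solution, put $\psi=U/U_*$ and write $V=\mu f$, where $f(t)=\int G(t,y)z(y)\,dy$. In the variable $x$, equations (1)–(2) become
$$
\psi_x=\frac{\mu^2}{2\beta}\int_0^{t(x)}Q[f]\,U_*^2\,\psi\,dt,\qquad -(\psi^2f_x)_x=\psi^2, \tag{22}
$$
with $\psi(0)=1$ and $f(0)=f(1)=0$. In particular, $\psi$ is nondecreasing. We assign to each solution the number $\theta=\psi(1)-1$.

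**Step 3: the limit $\delta\to0$.** Let $k=\frac12\int_0^{1/2}K(t,\frac12)\,dt$. We claim that, uniformly over all solutions with a given value $\theta>0$,
$$
k\mu^2\to1/\Gamma(\theta)\qquad\text{as }\delta\to0 . \tag{23}
$$
Constants in this step may depend on $\theta$, but not on $\delta$.

Since $1\le\psi\le1+\theta$, Green's formula for the second equation in (22) gives $f\asymp x(1-x)$. Outside $\mathcal L$, this implies $f\le C\delta(1-t)$. Inside $\mathcal L$, we have $K(t,y)=K(t,\frac12)+O(\delta)$ uniformly in $t\in[0,1]$. Hence, by (3),
$$
Q[f](t)=\delta A\,K(t,\tfrac12)+O(\delta^2),\qquad A:=\frac1\delta\int_{\mathcal L}f^2\,dt\asymp1 .
$$
By (22), $\psi_x\le C\mu^2$ everywhere, and $\psi_x\ge c\mu^2$ for $t\ge\frac12$. Since $x(\frac12)=O(\delta)$ and $\int\psi_x\,dx=\theta$, the value of $\mu$ is bounded.

It follows that $\psi=1+O(\delta)$ for $t\le\frac12$. Then (22) gives $\psi_x=k\mu^2A+O(\delta)$ on $\mathcal L$. The interval $x(\mathcal L)$ covers $[0,1]$ up to a set of length $O(\delta)$. Therefore
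$$
k\mu^2A=\theta+O(\delta),\qquad \psi=1+\theta x+O(\delta).
$$
Thus $f\to f^\theta$ uniformly in $x$, and $A\to\theta\Gamma(\theta)$. This proves (23).

**Step 4: counting solutions.** Let $\mu_0=(k\gamma)^{-1/2}$. By (21) and (23), we can fix $\delta$ so small that, for $1\le i\le2n+1$, every solution with $\theta=H^i$ has $\mu>\mu_0$ if $i$ is odd and $\mu<\mu_0$ if $i$ is even.

For this $\delta$, (22) and (3) give $\theta\ge c_\delta a^2$. By Lemma 4, there is $\mu_1$ such that all solutions with $\mu=\mu_1$ have $\theta>H^{2n+1}$. Lemma 3 supplies a connected set of solutions joining $\mu=0$, where $\theta=0$, to $\mu=\mu_1$. Let $\Sigma$ be its image in the $(\theta,\mu)$-plane.

Fix $i\le2n$ and consider the segment $(H^i,H^{i+1})\times\{\mu_0\}$. The set $\Sigma$ avoids the closed upward vertical ray from one endpoint and the closed downward vertical ray from the other. The segment and these two rays separate $\{\theta=0\}$ from $\{\theta>H^{2n+1}\}$. Since $\Sigma$ is connected, it meets the segment.

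These $2n$ disjoint segments give $2n$ distinct solutions for $(\lambda,\mu)=(1,\mu_0)$. ∎
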